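# Holographic type II Goldstone bosons: exact dispersion, spiral instability and a quartic mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Type II Goldstone bosons were found numerically in two holographic superfluids with $U(2)$ symmetry and fitted to $\omega=(\mathcal B-i\mathcal C)k^2$. We derive their dispersion relations analytically. In the gauged model $\mathcal C$ vanishes, and the $k^2$ frequency and $k^4$ width are fixed by a charge density and the optical conductivity, also with backreaction. We prove that the stiffness changes sign before the known p-wave threshold is reached. The Goldstone mode then grows, and a spiral has lower free energy than both the s-wave and the s+p phase. For order parameters of large dimension we prove that the mode at the transition is damped and has dispersion $\omega\propto k^4$. This answers the question whether holographic Goldstone modes of order higher than two exist.

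## 1 Introduction

When two broken charges have a commutator with nonzero expectation value, they share one Goldstone mode, whose frequency is generically quadratic in momentum [1]. Amado, Areán, Jimenez-Alba, Landsteiner, Melgar and Salazar Landea found such modes among the quasinormal modes (QNMs) of two extensions of the holographic superfluid [2, 3]. Both contain a scalar doublet. In the *ungauged model* only a $U(1)$ is gauged in the bulk. In the *gauged model*, also introduced in [4], all of $U(2)$ is gauged.

The evidence in [3] is numerical, and several features were left unexplained. In the gauged model the fitted $\mathcal B$ rises sharply below $T_c$, has a minimum at $0.49\,T_c$ and peaks near $0.4\,T_c$. The fitted $\mathcal C$ is appreciable only near $T_c$. The authors asked for an independent calculation of $\mathcal B$, for the effect of backreaction, and for holographic Goldstone modes with $\omega\propto k^n$, $n>2$.

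Later work added a superflow, keeping the same form of the dispersion relation [5]. An s+p phase was constructed below $0.395\,T_c$ and proposed as the low temperature state [6]. The Ward identities were derived in [7], which leaves the coefficients undetermined.

Some of what follows is anticipated by general arguments. Hydrodynamics predicts that a ferromagnetic spin wave has frequency (stiffness/magnetization)$\,k^2$ and width of order $k^4$ [8, 9]. Leading-order magnon dynamics in other holographic magnets was obtained in [10, 11], and we follow [10] in reading the dispersion relation off the radial constraint. For Abelian superfluids, horizon formulas for dissipation are given in [12, 13], and stability is proved by an energy identity in [13]. Our stability argument is a version of the canonical energy method [14]. Lifshitz points [15] and slow Goldstone modes in effective field theory [16] are also well known.

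We prove four statements about the gauged model.

1. Apart from a discrete set of temperatures below $T_c$,
$$\mathrm{Re}\,\omega=\frac{n_s}{n_3}k^2+O(k^4),\qquad \mathrm{Im}\,\omega=-\frac{n_s\sigma_0}{n_3^2}k^4+O(k^6).\tag{1}$$
Here $n_3$ is the spontaneous $SU(2)$ charge density, and $n_s$ and $\sigma_0$ are the residue and the finite part of the conductivity at zero frequency.
2. The s-wave phase becomes unstable at a temperature $T_L$ strictly above the p-wave threshold.
3. Where the stiffness is negative, a spiral has lower free energy than the s-wave and s+p solutions. No s+p solution is even a local minimum.
4. If the order parameter has large dimension $\Delta$, then at $T_L$ the mode obeys $\omega\simeq c_4k^4-ic_6k^6$ with $c_4,c_6>0$, and its sector is stable at every nonzero momentum.

Section 2 fixes the background. Section 3 treats the ungauged model and section 4 the gauged one. The quartic mode is the subject of section 5, and section 6 discusses what remains open. Technical proofs are in the appendices. All numerical values are quoted from the literature.

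## 2 The superfluid background

The action of the gauged model is
$$S=\int d^4x\sqrt{-g}\left(-\tfrac14F^c_{\mu\nu}F^{c\,\mu\nu}-|D\psi|^2-m^2|\psi|^2\right),\qquad D=\partial-iA^cT_c,$$
with $T_0=\frac12\mathbb I$ and $T_i=\frac12\sigma_i$. We take $m^2=\Delta(\Delta-3)$ with $\Delta\ge2$; the choice of [3] is $\Delta=2$. In the probe limit
$$ds^2=z^{-2}\left(-h\,dt^2+dz^2/h+d\vec x^{\,2}\right),\qquad h=1-z^3 .$$
Integrals run over $0<z<1$, and $z_*=\int_0^z dz'/h$.

The s-wave solution is
$$\psi=(0,\sqrt2\,z\varphi)^T,\qquad A^0_t=\Phi=\xi+\chi,\qquad A^3_t=\Theta=\xi-\chi,\qquad \xi=\mu(1-z).$$
With $M=\varphi^2$ and $\nu^2=m^2+2$ its equations are
$$H_\chi\varphi=0,\qquad \chi''=\frac{2M\chi}{h},\qquad H_\chi=-\partial_zh\partial_z+z+\frac{\nu^2}{z^2}-\frac{\chi^2}{h}.\tag{2}$$
The boundary conditions are $\chi(0)=\mu$, $\chi(1)=0$, $\varphi\propto z^{\Delta-1}$ at $z=0$, and regularity at the horizon. The ungauged model has the same background equations. The temperature is given by $T/T_c=\mu_c/\mu$.

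Let $H_\xi$ be the operator in (2) with $\chi$ replaced by $\xi$. Its two lowest eigenvalues $\lambda_1,\lambda_2$ decrease with $\mu$ and cross zero at $\mu_c$ and $\mu_1$ respectively. For $\Delta=2$ one has $\mu_c\approx4.064$ and $\mu_1\approx9.188$ [17].

For each $\mu>\mu_c$ there is exactly one solution with $\varphi>0$. It depends analytically on $\mu$, and $\varphi\to0$ as $\mu\to\mu_c$ (appendix A). The function $\chi$ is positive and convex. Hence $\Theta$ is positive and concave, vanishes at both ends, and
$$n_3\equiv\Theta'(0)=\int\frac{2(1-z)M\chi}{h}>0 .$$

We shall use the abbreviations
$$b=\frac{\Theta^2}{h},\qquad p=\frac{\Theta\Phi}{h},\qquad \epsilon=\int M,\qquad \beta=\int b,\qquad \delta=\int(M+b)z_* .$$
Note that $H_\chi=H_\xi+p$. Since $\chi/h\le\mu$ we have $|\Theta'|\le2\mu\epsilon$, and therefore
$$\Theta\le2\mu\epsilon(1-z),\qquad p\le4\mu^2\epsilon,\qquad b\le4\mu^2\epsilon^2 .\tag{3}$$

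## 3 The ungauged model

The upper component of the doublet fluctuates as $z\eta(z)e^{-i\omega t+ikx}$, and $\eta$ obeys the first equation of (2) with $\chi\to\chi+\omega$ and an extra term $k^2$. Put $\eta=\varphi\,e^{i\omega z_*}f$. Then
$$\big(M(hf'+i\omega f)\big)'+i\omega Mf'+M\left(2\omega\chi/h-k^2\right)f=0 .$$
The infalling solution with $f(1)=1$ is analytic in $(\omega,k^2)$ near the origin, where it equals $1$.

The source is proportional to the boundary value of $M(hf'+i\omega f)$. Integrating the equation shows that this value is $\omega\,(n_c+iM(1))-\epsilon k^2$ up to second order in $(\omega,k^2)$, where $n_c=\int2M\chi/h$. The implicit function theorem gives a single gapless QNM,
$$\omega=\frac{\epsilon}{n_c+iM(1)}\,k^2+O(k^4).\tag{4}$$
This holds at every $T<T_c$, and in the limit $T\to T_c$ it describes the critical scalar mode of the normal phase. The damping is quadratic and is caused by the condensate at the horizon.

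## 4 The gauged model

### 4.1 Fluctuations

The Goldstone mode belongs to the $(1)$–$(2)$ sector, which consists of $\eta$ and $W=A^1-iA^2$. We gauge $\eta$ away and write
$$(W_t,W_x,W_z)=(-iu,\;iv,\;w)\,e^{-i\omega t+ikx},\qquad \Omega=\omega+\Theta,$$
with $k$ real. The conjugate fields have the mirror spectrum $\omega\to-\bar\omega$. For real $\omega$ the quadratic action is $-\frac12\int\mathcal L$, where
$$\mathcal L=h|v'-kw|^2+M(|v|^2+h|w|^2)-|u'-\Omega w|^2-\frac{|\Omega v-ku|^2+M|u|^2}{h}-2\Theta'\,\mathrm{Re}(\bar uw).\tag{5}$$
The last term comes from the commutator in $F^3_{tz}$.

With $F=\Omega v-ku$, the field equations for any complex $\omega$ are
$$\begin{aligned}v'&=j/h+kw, & j'&=Mv-\Omega F/h,\\ u'&=e+\Omega w, & e'&=\Theta'w+(Mu-kF)/h,\end{aligned}\tag{6}$$
together with the constraint
$$E\equiv Mhw=kj-\Omega e+\Theta'u .\tag{7}$$
Using $\Theta''=-2M\chi/h$, they imply
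$$E'=M\big(kv-(\omega+\Phi)u/h\big).\tag{8}$$
The transverse polarization decouples:
$$(hW_\perp')'=(M+k^2-\Omega^2/h)W_\perp,\qquad W_\perp(0)=0 .\tag{9}$$

To return to the radial gauge of [3], choose $\vartheta$ with $\vartheta'=w$. Up to constant factors the radial gauge fields are $\eta=\varphi\vartheta$, $a_t=\Omega\vartheta-u$ and $a_x=k\vartheta-v$. The scalar source vanishes when $\vartheta$ is bounded, that is when $E(0)=0$. The vector sources can be removed by a constant shift of $\vartheta$ exactly when $F(0)=0$. A QNM is therefore a nonzero infalling solution with
$$E(0)=F(0)=0 .$$

Infalling solutions are $e^{i\omega z_*}$ times regular functions. They obey
$$j=iF,\qquad E=iMu\qquad\text{at }z=1,\tag{10}$$
and form a two-dimensional space that depends analytically on $(\omega,k)$ (appendix B).

One identity controls both damping and stability. Differentiating with (6) and eliminating $kj$ with (7) gives
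$$\frac{d\mathcal J}{dz}=-(\mathrm{Im}\,\omega)\,\mathcal E,\qquad \mathcal J=\mathrm{Im}\,(\bar\omega\bar vj-\omega\bar ue),\tag{11}$$
$$\mathcal E=\frac{|j|^2+|F|^2+M|u|^2}{h}+|e|^2+M(|v|^2+h|w|^2)+2\Theta\,\mathrm{Re}\Big(\bar we-\frac{\bar vF}{h}\Big).$$
For real $\omega$ the flux $\mathcal J$ is constant, and (10) evaluates it:
$$\mathcal J=\big(|F|^2+M|u|^2\big)_{z=1}.\tag{12}$$

### 4.2 Stiffness

At $\omega=k=0$ the field $v$ decouples. Its energy is
$$N[v]=\int\left(h|v'|^2+(M-b)|v|^2\right).$$
Let $g$ be the solution of $(hg')'=(M-b)g$ that is regular at the horizon. If $g(0)=0$, it is a homogeneous vector zero mode, as at the p-wave threshold of [3, 6]. Otherwise we set $g(0)=1$ and define
$$n_s=-g'(0)=N[g],\qquad \sigma_0=g(1)^2>0 .\tag{13}$$

For $d(0)=0$ one has $N[cg+d]=n_s|c|^2+N[d]$. So if $N$ is positive on functions that vanish at the boundary, then $N\ge0$ is equivalent to $n_s\ge0$, and $n_s=\min_d N[1+d]$.

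This is the case whenever $\delta<1$, because $|d(z)|^2\le z_*\int h|d'|^2$. The same inequality and Cauchy–Schwarz give
$$\epsilon-\beta-\frac{(\epsilon+\beta)\,\delta}{1-\delta}\;\le\; n_s\;\le\;\epsilon-\beta .\tag{14}$$
As $T\to T_c$ we have $\delta\to0$ and $\beta=O(\epsilon^2)$. Hence $n_s/\epsilon\to1$, and $N>0$ just below $T_c$.

We call a temperature **regular** if $g(0)\ne0$ and there is no nonzero infalling solution at $\omega=k=0$ with $v=0$ and $E(0)=0$. This excludes accidental zero modes. Appendix B proves that all temperatures outside a discrete set are regular, and that the second condition always holds for $\mu<\mu_1$.

### 4.3 The type II Goldstone mode

**Theorem 1.** At a regular temperature and small $k\neq0$, the system (6) has exactly one QNM near $\omega=0$. Its frequency is analytic in $k^2$ and satisfies
$$\mathrm{Re}\,\omega=\frac{k^2\rho(k^2)}{n_3}\big(1+O(k^2)\big),\qquad \mathrm{Im}\,\omega=-\frac{\sigma_0k^2}{n_3}\,\mathrm{Re}\,\omega\,\big(1+O(k^2)\big).\tag{15}$$
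Here $\rho$ is real analytic and $\rho(0)=n_s$. In particular (1) holds.

*Proof.* Solutions with $E(0)=0$ form an analytic three-dimensional family (appendix B). At $\omega=k=0$ this family contains all solutions of the $(v,j)$ equations. By regularity, it and the infalling family together span the four-dimensional solution space. For small $(\omega,k)$ the two families therefore meet in a line, which depends analytically on the parameters and reduces to $v=g$ at the origin.

Normalize this solution by
$$n_3v(0)-k\,e(0)=n_3,\tag{16}$$
and define $\mathcal G=-j(0)$. The equations are invariant under reversing the signs of $k,u,e,w$. Thus $\mathcal G$ is analytic in $\omega$ and $k^2$, with $\mathcal G(0,0)=n_s$.

The condition $E(0)=0$ reads $n_3u(0)=\omega e(0)-kj(0)$. With (16) it gives $n_3F(0)=n_3\omega+k^2j(0)$. The exact QNM condition is then
$$n_3\,\omega=k^2\,\mathcal G(\omega,k^2).\tag{17}$$
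Since $n_3>0$, it has one small root, analytic in $k^2$.

For real $\omega$, the same two boundary relations give $\mathcal J(0)=\omega\,\mathrm{Im}\,j(0)$. By (12),
$$\omega\,\mathrm{Im}\,\mathcal G=-\big(|F|^2+M|u|^2\big)_{z=1}.\tag{18}$$
At $k=0$ we have $u=0$ and $F(1)=\omega v(1)$, so $\mathrm{Im}\,\partial_\omega\mathcal G(0,0)=-\sigma_0$. At $\omega=0$ the equations and the horizon conditions are real, so $\rho(k^2)\equiv\mathcal G(0,k^2)$ is real.

Writing $\mathcal G=\rho+\omega\,\mathcal G_1$ turns (17) into
$$\omega=\frac{k^2\rho}{n_3-k^2\mathcal G_1},\qquad \mathrm{Im}\,\mathcal G_1(0,0)=-\sigma_0 .$$
This is (15). ∎

At $k=0$ the function $i\mathcal G/\omega$ is the optical conductivity of the field $W$. Averaging with the conjugate field gives
$$\sigma^{11}(\omega)=\frac{i\,n_s}{\omega}+\sigma_0+O(\omega).$$
So $n_s$ is the residue computed in [3], and
$$\mathcal B=n_s/n_3,\qquad \mathcal C=0 .$$
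The minimum of the fitted $\mathcal B$ at $0.49\,T_c$ is a zero of $n_s$. The peak near $0.4\,T_c$ is the pole of $n_s$ where $g(0)$ vanishes before normalization.

**Behavior near $T_c$.** As $T\to T_c$ from below, $\mathcal B$ tends to the limit of $\epsilon/n_3$. Since $n_3<n_c$, this is strictly larger than the real part of the coefficient in (4), which governs the mode at $T_c$ itself. The limits $k\to0$ and $T\to T_c$ therefore do not commute.

The width coefficient $\mathcal B\sigma_0/n_3$ diverges in this limit, and the expansion needs $k^2\ll n_3/\sigma_0$. A fit over a fixed range of momenta must fail close to $T_c$, which is where [3] found a sharp rise of $\mathcal B$ and a nonzero $\mathcal C$.

**Backreaction.** The fields $W$ and $\eta$ are charged under the unbroken $U(1)$, so they do not mix with metric fluctuations. Any static, isotropic planar metric can be written as $g_{xx}(-h\,dt^2+dz^2/h+d\vec x^{\,2})$, and the Yang–Mills action is conformally invariant in four dimensions. Equations (5)–(8) thus hold unchanged with $M=g_{xx}|\psi|^2/2$. The proof did not use the form of $h$. Theorem 1 therefore also holds at every regular temperature of a nodeless backreacted solution with a nondegenerate horizon.

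### 4.4 Instability of the s-wave phase

**Theorem 2.** Let $\Delta=2$. There is a temperature $0<T_L<T_c$ such that:

- $N\ge0$ for $T_L\le T<T_c$;
- $n_s=0$ at $T_L$, and $n_s<0$ on an interval below $T_L$;
- every homogeneous vector zero mode lies strictly below $T_L$.

For any $\Delta$, at each regular temperature with $n_s<0$ the Goldstone mode grows exponentially for all small $k\neq0$.

*Proof.* The form $N$ is positive near $T_c$ by (14), and takes negative values for all large $\mu$ by appendix C. Let $\mu_L$ be the largest value such that $N\ge0$ on $(\mu_c,\mu_L]$.

Suppose that $N\ge0$ and $N[d]=0$ with $d(0)=0$. Then $d$ minimizes $N$ with a free boundary value, so $d'(0)=0$, which forces $d=0$. Thus $N$ is strictly positive on functions vanishing at the boundary, up to $\mu_L$ and by continuity slightly beyond. This proves the third item.

Near $\mu_L$, then, $n_s$ is analytic and decides whether $N\ge0$. It is nonnegative below $\mu_L$ and takes negative values arbitrarily close above. This proves the second item. The last statement follows from (1). ∎

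The numerical values in [3] give $T_L\approx0.49\,T_c$, while the vector zero mode appears at $0.395\,T_c$. The growth rate is of order $k^4$, so the instability cannot be seen at zero momentum.

### 4.5 The spiral phase

Add to the background a component $A^1_x=a(z)$. This is the consistent ansatz of [6], where $a(0)=0$ was imposed so that the current has no source.

That condition is stronger than necessary. If $a(0)=q$, the gauge transformation $e^{-iqxT_1}$ removes the source. It creates no other source, because $\Theta(0)=0$. The result is a source-free state in which the condensate and the $SU(2)$ charge density rotate along $x$ with wave number $q$.

The free energy density of these states is
$$\mathcal F[\varphi,a]=\int\Big(2h\varphi'^2+2\big(z+\tfrac{\nu^2}{z^2}\big)\varphi^2+\tfrac12ha'^2+\tfrac12a^2\varphi^2\Big)-\min_{\Phi,\Theta}\frac12\int\Big(\Phi'^2+\Theta'^2+\frac{(\Phi-\Theta)^2\varphi^2+a^2\Theta^2}{h}\Big),\tag{19}$$
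with $\Phi(0)=2\mu$ and $\Theta(0)=\Phi(1)=\Theta(1)=0$. Its Euler–Lagrange equations are the field equations of [6].

**Theorem 3.** No s+p solution, meaning one with $a(0)=0$ and $a\not\equiv0$, is a local minimum of $\mathcal F$. Whenever $N$ takes negative values, $\mathcal F$ is minimized by a spiral with $q\ne0$ and $a'(0)=0$. Its free energy is strictly below that of every solution with $q=0$. For $\Delta=2$ this applies just below $T_L$ and at all sufficiently low temperatures.

*Proof.* On a solution, the first variation of $\mathcal F$ is $-a'(0)\,\delta a(0)$. A local minimum therefore has $a'(0)=0$. If also $a(0)=0$, the equation $(ha')'=(M-b)a$ gives $a\equiv0$. This proves the first statement.

Around the s-wave solution,
$$\mathcal F[\varphi,ta]=\mathcal F[\varphi,0]+\tfrac12t^2N[a]+O(t^4).$$
So if $N$ takes negative values, the infimum of $\mathcal F$ lies strictly below the s-wave value, which is the minimum over configurations with $a\equiv0$. The infimum is attained (appendix A). Every minimizer has $a\not\equiv0$ and $a'(0)=0$, hence $q\neq0$. ∎

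The reasoning is that of Bloch's theorem [18]. The s+p solution carries a uniform current of an exactly conserved charge, and twisting it lowers the free energy.

## 5 A Goldstone mode with quartic dispersion

At a regular zero of $n_s$, Theorem 1 gives
$$\mathrm{Re}\,\omega=\frac{K}{n_3}k^4+O(k^6),\qquad \mathrm{Im}\,\omega=-\frac{K\sigma_0}{n_3^2}k^6+O(k^8),\qquad K=\rho'(0).\tag{20}$$
For $\Delta=2$ the published numbers place $T_L$ above $(\mu_c/\mu_1)T_c\approx0.44\,T_c$, so (20) applies there. To obtain a stable mode that is exactly quartic we need $K>0$. For large $\Delta$ we prove this with no numerical input.

**Theorem 4.** For every sufficiently large $\Delta$ there is an interval $T_*\le T<T_c$ of regular temperatures, with $1-T_*/T_c=O(\Delta^{-2})$, on which the following hold.

1. $n_s$ is positive near $T_c$ and negative at $T_*$, so it has a zero $T_L$.
2. All QNMs of the $(1)$–$(2)$ sector with $k\ne0$ lie in the open lower half plane if and only if $n_s\ge0$.
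3. At each zero of $n_s$, (20) holds with $K>0$.

### 5.1 An energy criterion

For $s(0)=s(1)=0$, let $I_k[v,w,s]$ be the integral of (5) with $\omega=0$ and $u$ replaced by $s$. We claim that a longitudinal QNM with $k\neq0$ and $\mathrm{Im}\,\omega\ge0$ must satisfy
$$I_k[v,w,s]\le0\quad\text{for all } s .\tag{21}$$

For any QNM, the conditions $E(0)=F(0)=0$ give $\mathcal J(0)=\mathrm{Im}(-n_3|u(0)|^2)=0$. There are three cases.

**Growing modes.** These decay at the horizon, so (11) gives $\int\mathcal E=0$. Subtract $2\,\mathrm{Re}\int(\bar se)'=0$, use the equation for $e'$, and complete the squares:
$$0=I_k[v,w,s]+\int\Big(|e-s'+\Theta w|^2+\frac{|F-\Theta v+ks|^2+M|u-s|^2}{h}\Big).$$
This proves (21).

**Real $\omega\neq0$.** By (12), $F$ and $u$ vanish at the horizon. By (10) and (7), so do $v$, $j$ and $e$. The solution is zero, so this case does not occur.

**Static solutions.** These can be taken real. Integration by parts gives $\int\mathcal L=-(vj-ue)(0)$. The functional is concave in its third argument, and its first variation at $u$ in the direction $s-u$ is $-2(ue)(0)$. Hence
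$$I_k[v,w,s]\le-(vj+ue)(0).\tag{22}$$
A static QNM has $u(0)=j(0)=0$, which gives (21).

In all cases $(v,w)\ne0$, since otherwise (6) forces $u=0$.

We can also apply (22) to the solution normalized by (16) at $\omega=0$. It has $j(0)=-\rho$ and $u(0)=k\rho/n_3$, so
$$I_k[v,w,s]\le\rho(k^2).\tag{23}$$

For the transverse polarization, multiply (9) by $\bar\omega\overline{W}_\perp$ and take the imaginary part. A growing mode would obey
$$N[W_\perp]+\int\big(k^2+|\omega|^2/h\big)|W_\perp|^2=0 .$$
A static mode obeys the same equation, and real $\omega\neq0$ is excluded by the horizon flux. The transverse polarization is thus stable for $k\neq0$ whenever $N\ge0$.

### 5.2 Positivity at all momenta

Set $p_m=\max p$, $\ell=\beta^{-1}\int Mp$ and $\Lambda=\lambda_2-p_m$. Given $(v,w)$, fix $\vartheta$ by $\vartheta'=w$ and $\int M\vartheta=0$. Define
$$y=v-k\vartheta,\qquad D=\int h|y'|^2,\qquad c=\frac1\beta\int by,\qquad \theta=\frac{k^2}{\ell+k^2}.$$

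**Lemma.** Suppose that $N\ge0$, $\delta\le1/10$ and $\Lambda\ge\max(\ell,8p_m)$. Then there is an $s$ such that
$$I_k[v,w,s]\ge\tfrac14\,\theta\,\big(D+\beta|c|^2\big).\tag{24}$$
Moreover $I_k>0$ if $k\neq0$ and $(v,w)\neq0$.

*Proof.* For $s=\Theta\pi$, an integration by parts with $\Theta''=-2M\chi/h$ gives
$$I_k=\int\Big(h|v'-kw|^2+M(|v|^2+h|w|^2)-b|v-k\pi|^2-\Theta^2|w-\pi'|^2-Mp|\pi|^2\Big).$$
Choose $\pi=\vartheta+k\tau$ with the constant $\tau=c/(\ell+k^2)$. Expanding,
$$I_k=N[y]+\theta\beta|c|^2+2k\,\mathrm{Re}\!\int M\bar\vartheta\,\big(y-y(0)-\tau p\big)+\int M\big(h|\vartheta'|^2+(k^2-p)|\vartheta|^2\big).\tag{25}$$
We used $\int M\vartheta=0$ to subtract $y(0)$.

The function $\varphi\vartheta$ is orthogonal to the ground state $\varphi$ of $H_\chi$, and $H_\chi\ge H_\xi$. Therefore
$$\int Mh|\vartheta'|^2=\langle\varphi\vartheta,H_\chi\varphi\vartheta\rangle\ge\lambda_2\int M|\vartheta|^2 .$$
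The last integral in (25) is then at least $(\Lambda+k^2)\int M|\vartheta|^2$. Completing the square in $\vartheta$, the last two terms of (25) together are at least
$$-\frac{2k^2}{\Lambda+k^2}\Big(\delta D+|\tau|^2p_m\,\ell\beta\Big)\ge-2\theta\delta D-\tfrac14\theta\beta|c|^2 .$$

Next, $\int b|y-c|^2\le\int b|y-y(0)|^2\le\delta D$. Since $N\ge0$ and $\theta<1$,
$$N[y]\ge\tfrac12\theta N[y]\ge\tfrac12\theta\big((1-\delta)D-\beta|c|^2\big).$$
Adding the three contributions gives (24).

For $k\neq0$ the right side of (24) is positive unless $y=0$. In that case (25) gives $I_k\ge(\Lambda+k^2)\int M|\vartheta|^2$, which is positive unless $\vartheta=0$ too. ∎

### 5.3 Proof of Theorem 4

Put $t=\mu^2\epsilon$. Appendix D provides a constant $c_0>0$ such that, as $\Delta\to\infty$ and uniformly for $t\le2/c_0$,
$$\mu\asymp\Delta,\quad \mu^2-\mu_c^2=O(1),\quad \delta\to0,\quad \lambda_2\to\infty,\quad \beta=(c_0+o(1))\,t\,\epsilon .\tag{26}$$

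The parameter $t$ is continuous in $\mu$ and starts from zero. By the second estimate it must reach $2/c_0$. Let $T_*$ be the first temperature at which it does. The interval down to $T_*$ is regular, because $\delta<1$ and $\lambda_2>0$. By (14),
$$n_s=\epsilon\,\big(1-c_0t+o(1)\big),$$
which proves the first item.

By (3), $p_m\le4t$ and $\ell\le4t\epsilon/\beta$ stay bounded. The hypotheses of the Lemma therefore hold whenever $n_s\ge0$. Its conclusion contradicts (21), so no longitudinal mode has $\mathrm{Im}\,\omega\ge0$. The transverse modes were excluded above. If $n_s<0$, Theorem 1 gives a growing mode. This proves the second item.

Finally let $n_s=0$, and apply the Lemma to the static solution in (23). As $k\to0$ we have $y\to g$, and $g>0$ because it minimizes $N$. Combining (23) and (24),
$$K=\lim_{k\to0}\frac{\rho(k^2)}{k^2}\ge\frac{1}{4\ell\beta}\Big(\int bg\Big)^2>0 .\qquad∎$$

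## 6 Discussion and Outlook

The two models of [3] damp their Goldstone modes differently. In the ungauged model the condensate at the horizon produces a width of order $k^2$. In the gauged model the boundary Ward identity takes the form (17), and the width starts at $k^4$.

In the gauged model the frequency and the width are both proportional to the stiffness. The sign change of the conductivity residue seen in [3] is therefore an instability. It precedes the s+p transition of [6], so the phase diagram at zero $SU(2)$ chemical potential has to be revised below $T_L$. At $T_L$ the Goldstone mode is of higher order. This needs no change to the two-derivative action other than the scalar mass, and only the temperature is tuned.

Several questions remain open.

- For $\Delta=2$ we have proved that $T_L$ exists and that an instability follows it. That $T_L$ is regular rests on published numerics, and we have not determined the sign of $K$.
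- The stability statements concern the $(1)$–$(2)$ sector. The other sector is the usual Abelian superfluid together with a free Maxwell field.
- The spiral minimizes the free energy within the ansatz (19). We do not know whether it is the ground state among all inhomogeneous configurations.

It would also be interesting to see whether further bulk couplings can tune $K$ to zero and produce modes of order six and higher.

## A Minimizing the free energy

We consider functions with $\varphi(0)=0$ for which the first integral in (19) is finite. The inequality $|d(z)-d(0)|^2\le z_*\int h|d'|^2$ makes bounded sets compact in $L^2$.

**Existence.** In the inner minimum of (19), try $\Theta=0$ and $\Phi=2\mu(1-z/z_1)_+$. This bounds the minimum by $2\mu^2/z_1+C\mu^2z_1^2\int h\varphi'^2$. For small $z_1$ it follows that $\mathcal F$ is bounded below and that the first integral in (19) is bounded along a minimizing sequence.

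If $a(0)$ were unbounded, the term $a^2\varphi^2$ would force $\varphi\to0$ in $L^2$. The trial choice $\Theta=0$, $\Phi=2\xi$ would then give $\liminf\mathcal F\ge-2\mu^2$, the free energy of the normal phase. For $\mu>\mu_c$ the infimum is lower than this, since $H_\xi$ has a negative eigenvalue. So $a(0)$ is bounded.

The first integral is weakly lower semicontinuous. So is the second term, being a supremum of weakly continuous functionals. A minimizer therefore exists.

The same argument with $a\equiv0$ gives the s-wave solution. It can be taken nonnegative, and is then positive by its differential equation. Finite energy selects the behavior $z^{\Delta-1}$ at the boundary and the analytic solution at the horizon.

**Uniqueness.** If $(\varphi,\chi)$ solves (2) with $\varphi>0$, then $H_\chi\ge0$ with kernel spanned by $\varphi$. Using its potentials as trial functions in (19), for any $\tilde\varphi$,
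$$\mathcal F[\tilde\varphi,0]\ge2\langle\tilde\varphi,H_\chi\tilde\varphi\rangle-\int(\chi'^2+\xi'^2)\ge\mathcal F[\varphi,0].$$
Equality requires $\tilde\varphi\propto\varphi$ and that $\chi$ solve its equation for $\tilde\varphi$. Hence $\tilde\varphi=\pm\varphi$. An energy argument of this kind for the Abelian model appears in [13]. At $\mu_c$ the same inequality, with $\chi=\xi$, shows that the only minimizer is zero.

**Dependence on $\mu$.** Uniqueness and compactness give continuity. The Hessian in $\varphi$ is $4H_\chi$ plus a nonnegative compact term from the response of $\chi$, and that term is strictly positive on $\varphi$. The Hessian is thus invertible, and the implicit function theorem gives analyticity.

## B Solving the fluctuation equations

**The horizon.** After eliminating $w$ with (7), the vector $Y=(v,j,u,e)$ obeys $hY'=A(z)Y$ with $A$ analytic at $z=1$. The conditions (10) are solved by
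$$u=\frac{\omega\,(e-ikv)}{\Theta'-iM-ik^2},\qquad j=i(\omega v-ku).$$
The denominator does not vanish, because $M(1)>0$. So (10) defines a plane parametrized analytically by $v$ and $e$, also at $\omega=0$.

Substitution shows that $A(1)$ acts on this plane as $i\omega$. It acts as $-i\omega$ on the plane obtained by $i\to-i$. The Frobenius recursion for $e^{-i\omega z_*}Y$ involves the matrices $A(1)-i\omega+3n$ with $n\ge1$, which are invertible for $\mathrm{Im}\,\omega>-3/2$. Each vector in the plane thus generates one infalling solution, analytic in the parameters.

**The boundary.** If $E(0)=0$, equation (8) gives
$$w(z)=\frac{1}{Mh}\int_0^zM\big(kv-(\omega+\Phi)u/h\big).$$
Since $M\propto z^{2\Delta-2}$, this turns (6) into a Volterra system with bounded kernel. Its solutions are entire in $(\omega,k)$. The initial data are restricted only by $kj-\omega e+n_3u=0$, and the constraint (7) then propagates. This gives the three-dimensional family used in Theorem 1.

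**Regular temperatures.** Suppose that at $\omega=k=0$ there is a nonzero infalling solution with $v=0$ and $E(0)=0$. Then $u(0)=u(1)=0$. Also $w\neq0$, since otherwise $u''=Mu/h$ would force $u=0$.

By (6) and (8), the functions $\eta=\varphi\vartheta$ and $\alpha=\Theta\vartheta-u$ satisfy
$$H_\xi\eta+\frac{\Phi\varphi}{h}\,\alpha=0,\qquad -\alpha''+\frac Mh\,\alpha=\frac{\Phi\varphi}{h}\,\eta,\qquad \alpha(0)=\alpha(1)=0 .$$
So $\eta$ lies in the kernel of
$$\mathcal S=H_\xi+\frac{\Phi\varphi}{h}\Big(-\partial_z^2+\frac Mh\Big)^{-1}\frac{\Phi\varphi}{h}\;\ge\; H_\xi .$$
This kernel always contains $\varphi$, which corresponds to $\vartheta=1$ and $\alpha=\Theta$. It would therefore have dimension at least two. That is impossible when $\lambda_2>0$, that is for $\mu<\mu_1$.

The operators $\mathcal S$ form an analytic Fredholm family in $\mu$. The dimension of the kernel therefore exceeds its minimal value, one, only on a discrete set. The same argument applies to the Dirichlet operator of $N$, which is invertible near $\mu_c$. So the zeros of $g(0)$ are discrete too.

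## C Low temperatures

We show that for $\Delta=2$ the form $N$ takes negative values for all large $\mu$. Constants are independent of $\mu$.

Testing $H_\chi\ge0$ with a half sine wave on $[0,z]$ gives
$$\chi(z)^2\le1+\pi^2/z^2 .\tag{27}$$

Let $\varphi_m$ be the maximum of $\varphi$. It is attained at some $z_m<1$, because $\varphi'(1)=-\varphi(1)/3$. The quantity
$$R=h\varphi'^2+\chi^2M/h-zM-\tfrac12\chi'^2$$
obeys $R'=3z^2(\varphi'^2+\chi^2M/h^2)-M$ and $R(1)\le0$. Hence $R\le(1-z)\varphi_m^2$, which gives
$$\sqrt h\,|\varphi'|\le|\chi'|/\sqrt2+\varphi_m .$$

Suppose that $\varphi_m\ge0.8\,\mu$. If $z_m\le1/10$, integrating the last inequality gives $\sqrt{0.999}\,\varphi_m\le\mu/\sqrt2+\varphi_m/10$. Then $\varphi_m<0.79\,\mu$, a contradiction.

Now let $z_m>1/10$. By convexity $\chi/(1-z)$ is decreasing, so (27) bounds $\chi^2/h$ on $[1/20,1]$. Integrating (2) from the horizon gives $|\varphi'|\le C\varphi_m$ there. Thus $\varphi\ge\varphi_m/2$ on an interval $[z_m-2l,z_m]$ with $l>0$ fixed.

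On this interval $\chi''\ge0.32\,\mu^2\chi$ and $\chi'<0$, so $\chi(z_m-l)$ is exponentially small in $\mu$. The same is then true of $\chi/(1-z)$, and of $\chi^2/h$, at $z_m$. But a maximum of $\varphi$ requires $\chi^2/h\ge z_m>1/10$, again a contradiction.

So $M<0.64\,\mu^2$ for large $\mu$. On $[1/20,1/10]$, (27) gives $b\ge(0.9\,\mu-C)^2$. Any fixed nonzero test function supported there has $N<0$ once $\mu$ is large.

## D Large dimension

We prove (26), uniformly for $t=\mu^2\epsilon$ in a bounded range. The function
$$Q(z)=\frac{z^2(1-z)}{1+z+z^2}$$
has a single nondegenerate maximum $Q_0$, at the root $z_0\in(0,1)$ of $z^3+2z^2+2z=2$. The potential of $H_\xi$ is
$$V=z+\frac{\mu^2(Q_0-Q)-\kappa}{z^2},\qquad \kappa=\mu^2Q_0-\nu^2 .$$
Since $H_\xi=H_\chi-p$, the bound (3) gives $-4t\le\lambda_1\le0$.

**Localization.** The upper bound on $\lambda_1$ forces $\kappa>0$, so $\mu\to\infty$ with $\Delta$. The lower bound, tested on a function of width $\mu^{-1/2}$ centered at $z_0$, gives $\kappa\le C\mu$. Hence $\mu\asymp\Delta$ and
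$$V\ge C^{-1}\mu^2(z-z_0)^2-C\mu .\tag{28}$$
Because $\langle\varphi,H_\xi\varphi\rangle\le0$, it follows that
$$\int h\varphi'^2\le C\mu\epsilon,\qquad \int(z-z_0)^2M\le C\epsilon/\mu .\tag{29}$$
Using $M\le z_*\int h\varphi'^2$ and (3), we obtain $\delta=O(\mu\epsilon)=O(1/\mu)$.

**The gap.** In the variable $X=\sqrt\mu\,(z-z_0)$, the quadratic form of $H_\xi/\mu$ approaches, locally, that of
$$-h(z_0)\,\partial_X^2+z_0^{-2}\Big(\tfrac12|Q''(z_0)|X^2-\kappa/\mu\Big).$$
The bound (28) confines states of bounded energy in $X$, so the low eigenvalues approach those of this oscillator. This is the usual harmonic approximation [19]. Thus $(\lambda_2-\lambda_1)/\mu$ has a positive limit, and $\lambda_2\to\infty$.

**The distance from $T_c$.** The zero mode of $H_\xi$ at $\mu_c$ also satisfies (29). Using it as a trial function gives $\lambda_1\le-C^{-1}(\mu^2-\mu_c^2)$. Hence $\mu^2-\mu_c^2=O(1)$.

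**The value of $\beta$.** With the Green function $G(z,z')=\min(z,z')\,(1-\max(z,z'))$,
$$\Theta(z)=\int G(z,z')\,\frac{2M\chi}{h}\,dz' .$$
By (3), $\chi/h=\mu\,(1+O(\epsilon))/(1+z+z^2)$. By (29), $M/\epsilon$ concentrates at $z_0$. Therefore
$$\frac{\Theta(z)}{2\mu\epsilon}\to\frac{G(z,z_0)}{1+z_0+z_0^2}$$
uniformly, and the left side is bounded by $1-z$. Dominated convergence gives $\beta=(c_0+o(1))\,t\,\epsilon$ with
$$c_0=\frac{4}{(1+z_0+z_0^2)^2}\int\frac{G(z,z_0)^2}{h}\,dz>0 .$$
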